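\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}^3}
\def\N{\mathcal{N}}
\def\Ind{\operatorname{Ind}}
\def\wS{\widetilde{\Sigma}}

\begin{document}

\title[Nilpotents in classical skein modules]{Nilpotents in the classical limit for stated $SL_n$-skein modules of hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical limit $S_n(M,\N,1)$ of the stated $SL_n$-skein module maps onto the coordinate ring of a variety of representations, and the kernel is the nilradical. We prove that every hyperbolic 3-manifold of finite volume has a finite cover for which this kernel is nonzero, for all $n\geq 2$ and all markings. For $n=2$ we locate an embedded component of the character scheme and compute the local ring. The main step is to make a prescribed horseshoe of a pseudo-Anosov flow extremal in the homology of a finite cover.
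\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All algebras and schemes in this paper are over $\C$. All 3-manifolds are connected and oriented, and we identify a cusped hyperbolic 3-manifold with its compact core.

A {\bf marked 3-manifold} $(M,\N)$ is a 3-manifold with a possibly empty collection of disjoint oriented intervals in its boundary. Its stated $SL_n$-skein module $S_n(M,\N,v)$ was introduced by L\^e and Sikora \cite{LS}. At $v=1$ it is a commutative algebra. Extending work of Bullock \cite{Bu}, Przytycki--Sikora \cite{PS} and Sikora \cite{Si}, Wang \cite{Wa} constructed a surjection
$$\Phi^{(M,\N)}:S_n(M,\N,1)\rightarrow R_n(M,\N)$$
onto the coordinate ring of an algebraic set of representations, and proved that its kernel is the nilradical.

This leaves the question of when the kernel vanishes. The question matters for the quantum theory too, since reducedness is a hypothesis in the dimension formula of Detcherry, Kalfagianni and Sikora \cite{DKS}. Kapovich and Millson \cite{KM} constructed closed 3-manifolds with non-reduced character schemes, and asked whether their results hold for hyperbolic manifolds. Explicit non-reduced examples were given by Heusener--Porti \cite{HP} and Detcherry \cite{De}. We show that nilpotents occur in every hyperbolic commensurability class.

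\begin{theorem}\label{main}
Let $M$ be a hyperbolic 3-manifold of finite volume. There is a finite cover $M'$ of $M$ such that
$$\operatorname{Ker}\Phi^{(M',\N)}\neq 0$$
for every $n\geq 2$ and every marking $\N$, including $\N=\emptyset$. The same holds after removing an open ball from $M'$.
\end{theorem}

Equivalently, the $SL_n$-character scheme of $M'$ is non-reduced for all $n\geq 2$. The theorem applies to each finite cover of $M$, so every finite cover has a further cover of this kind. For $n=2$ we can describe the nilpotents.

\begin{theorem}\label{local}
The cover $M'$ has an irreducible dihedral representation at which the completed local ring of the $SL_2$-character scheme is
$$\C[[x_1,\dots,x_d,y]]/(x_1y,\;y^2)\qquad\text{for some }d\geq 1.$$
\end{theorem}

The representation is induced from a character of a double cover. In Section \ref{s3} we show that it gives an embedded component if it comes from a \emph{simple} zero of an Alexander polynomial. For knot groups, the analogous zeros give non-dihedral deformations, as shown by Heusener and Klassen \cite{HK}. In our situation a closed surface obstructs these deformations.

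The difficulty is to produce a simple zero. The character must be inverted by the deck involution, and this symmetry tends to double the zeros. In Section \ref{s4} we find a fibration reversed by a free involution, that is, a semi-bundle structure (compare \cite{CW}). This is an equivariant form of Agol's virtual fibering argument \cite{Ag1}, in the version of Friedl and Kitayama \cite{FK}. In Section \ref{s5} we construct a further cover in which the closed orbits that are extremal for a certain cohomology class are exactly the orbits of a horseshoe on four symbols. An edge of the Alexander polynomial is then $1\pm4\sigma^2$, which has simple zeros. The use of extremal orbits to read off Alexander polynomials of finite covers is due to Hadari \cite{Ha} and Liu \cite{Li}, building on Fried \cite{Fr}. What we add is a way to prescribe the whole extremal set, compatibly with the involution.

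The theorem concerns covers. We do not decide whether $M$ itself has nilpotents for all large $n$.

\section{Preliminaries}

In this section we collect the results that we use and fix our notation.

\subsection{The classical limit}\label{s21}
Let $\Gamma_n(M)$ be the coordinate ring of the scheme $\operatorname{Hom}(\pi_1M,SL_n)$. The invariant subalgebra $G_n(M)=\Gamma_n(M)^{SL_n}$ is the coordinate ring of the {\bf character scheme}. By \cite{Si,Wa}, the algebra $S_n(M,\N,1)$ is isomorphic to $G_n(M)$ if $\N=\emptyset$, and to $\Gamma_n(M)\otimes O(SL_n)^{\otimes(\sharp\N-1)}$ otherwise. It always contains $G_n(M)$, which depends only on $\pi_1M$. Since $\operatorname{Ker}\Phi$ is the nilradical \cite[Theorem 1.4]{Wa}, Theorem \ref{main} amounts to showing that $G_n(M')$ is non-reduced.

\subsection{Surface subgroups}\label{s22}
The group $\pi_1M$ contains a closed quasi-Fuchsian surface group without parabolic elements \cite{KaM,BC}. If $M$ is closed, put $Y=M$ and $L=\emptyset$. Otherwise let $Y$ be a Dehn filling of all cusps along long slopes, and let $L$ be the link of cores. By Thurston's Dehn filling theorem and the stability of convex cocompact groups, $Y$ is hyperbolic, the surface group stays quasi-Fuchsian, and the image of its convex core misses $L$.

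Write $Y=\HH/\Gamma$. Taking a boundary component of the convex hull, we obtain a quasi-Fuchsian subgroup $\Lambda<\Gamma$ and a $\Lambda$-invariant properly embedded plane $\Pi\subset\HH$ such that $\Pi/\Lambda$ is compact and $\Pi$ misses the preimage of $L$.

By \cite{BW,Ag2,HW}, a finite index subgroup of $\Gamma$ is the fundamental group of a compact cube complex $X$ whose hyperplane groups are virtually quasi-Fuchsian, and which is directly special. The last condition means that hyperplanes are two-sided and do not self-intersect, self-osculate or inter-osculate. Moreover, finitely generated subgroups of $\Gamma$ are separable \cite{Ag2}. We also use the following case of a theorem of Shepherd.

\begin{proposition}[{\cite[Theorem 1.6]{Sh}}]\label{shep}
Let $A,B<\Gamma$ be quasiconvex subgroups such that $A$ meets every conjugate of $B$ trivially. There are a finite index normal subgroup $\Gamma_0$ and a homomorphism $\Gamma_0\to A$ which is the identity on $A\cap\Gamma_0$ and is trivial on $gBg^{-1}\cap\Gamma_0$ for all $g\in\Gamma$.
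\end{proposition}

\subsection{Guts}
Let $W$ be a closed hyperbolic 3-manifold. By a {\bf taut surface} we mean a Thurston norm minimizing surface $R\subset W$ without sphere or torus components, dual to a nonzero class $[R]\in H^1(W;\Z)$, together with a system of product annuli and disks in the sutured manifold obtained by cutting along $R$. The {\bf guts} of $R$ are the non-product pieces that remain after cutting along this system. Gabai's complexity $c$ of sutured manifolds takes values in an ordered set without infinite descending chains.

\begin{proposition}[{\cite[Sections 3 and 4]{FK}}]\label{fk}
Let $R$ be a taut surface in $W$.

(a) Each gut is $\pi_1$-injective and has nontrivial fundamental group. If there are no guts, then $[R]$ is fibered.

(b) The preimage of $R$ in a finite cover is taut. Its guts are the components of the preimages of the guts of $R$.

(c) For every $\psi\in H^1(W;\Z)$ there are an integer $m$ and a taut surface $R'$ with $[R']=m[R]+\psi$ and the following property. Each gut $Z'$ of $R'$ lies, up to isotopy, in a gut $Z$ of $R$, and either $c(Z')<c(Z)$, or $Z'$ is isotopic to $Z$ and $\psi$ vanishes on $Z$.
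\end{proposition}

\subsection{Conventions}
For a finite index subgroup $G<\Gamma$, put $Y_G=\HH/G$. Let $L_G\subset Y_G$ be the preimage of $L$, and let $M_G$ be its exterior. Thus $M_G$ is a finite cover of $M$.

A {\bf sign} on $G$ is a surjection $w:G\to\{\pm1\}$ which is the square of a character $\eta:G\to\C^*$. We write $N=\ker w$, and call the elements of $N$ {\bf even} and the other elements {\bf odd}. A class in $H^1(N;\C)$ is {\bf anti-invariant} if conjugation by odd elements negates it. For $\alpha\in H^1(N;\C)$, let $\C_\alpha$ be the local system with holonomy $e^\alpha$. If $\alpha$ is anti-invariant, then $\C_\alpha$ and $\C_{-\alpha}$ have isomorphic cohomology, and $\alpha(g^2)=0$ for every odd $g$.

\section{Dihedral representations and embedded components}\label{s3}

In this section we reduce the main theorems to a statement on rank one local systems.

\begin{proposition}\label{crit}
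Let $G<\Gamma$ be a finite index subgroup with a sign. Let $\alpha,\beta\in H^1(N;\C)$ be anti-invariant classes such that:

(1) $e^\alpha$ is nontrivial on $N$ and on each component of $L_N$, and $\beta$ vanishes on each component of $L_N$;

(2) $\dim H^1(N;\C_\alpha)=1$, and $\beta\cup\cdot:H^1(N;\C_\alpha)\to H^2(N;\C_\alpha)$ is nonzero;

(3) $H^1(N;\C_{\alpha/2})=0$.

\noindent Then the conclusions of Theorems \ref{main} and \ref{local} hold for $M'=M_G$.
\end{proposition}

\begin{proof}
The representation $\rho_0=\Ind_N^G e^{\alpha/2}$ is irreducible and has determinant $w$. Hence $\rho=\eta\otimes\rho_0$ takes values in $SL_2$. Its adjoint representation is the sum of the diagonal part $\C_w$ and the off-diagonal part $V=\Ind_N^G\C_\alpha$. We identify $H^1(G;\C_w)$ with the space of anti-invariant classes.

By (2) and Shapiro's lemma, $H^1(Y_G;V)$ is spanned by one class $\xi$, and $[\beta,\xi]\neq0$ in $H^2(Y_G;V)$. Poincar\'e duality for the trace form pairs these two lines perfectly. Therefore
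$$\langle\beta,[\xi,\xi]\rangle=\pm\langle\xi,[\beta,\xi]\rangle\neq0.$$

Now restrict to $M_G$. By (1), both $\C_\alpha$ and $\C_{\alpha/2}$ are acyclic on a tubular neighborhood of $L_N$ and on its boundary. So they have the same cohomology on $M_N$ as on $Y_N$. The class $[\xi,\xi]$ remains nonzero on $M_G$. Otherwise its pullback to $Y_N$ would be dual to a combination of components of $L_N$, and would pair trivially with $\beta$.

Let $\mathcal R$ be the completed local ring of the character scheme of $M_G$ at $\rho$. This is the universal deformation ring of $\rho$. Since $\rho\otimes w$ is conjugate to $\rho$ by $\operatorname{diag}(1,-1)$, twisting by $w$ gives an involution of $\mathcal R$. It acts by $+1$ on the cohomology of $\C_w$ and by $-1$ on that of $V$. Choose an equivariant minimal presentation
$$\mathcal R=\C[[x_1,\dots,x_d,y]]/\mathfrak a,\qquad d=\dim H^1(M_G;\C_w),$$
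where the involution fixes the $x_i$ and negates $y$. Varying $\alpha$ among the anti-invariant classes of $M_N$ gives a smooth $d$-dimensional family which is fixed by the involution and tangent to $H^1(M_G;\C_w)$. Hence $\mathcal R/(y)=\C[[x_1,\dots,x_d]]$, that is, $\mathfrak a\subset(y)$.

By obstruction theory, the quadratic parts of the elements of $\mathfrak a$ are the components of the map $H^1\to H^2$, $z\mapsto[z,z]$. Since $[\xi,\xi]\neq0$, the ideal $\mathfrak a$ has an invariant element in which $y^2$ has nonzero coefficient. This element is divisible by $y$ and even in $y$, so it is $y^2$ times a unit. Since $[\beta,\xi]\neq0$, the ideal also has an element $yf(x)$, where $f(0)=0$ and $f$ has nonzero linear part. We may take $f=x_1$. Every invariant element of $\mathfrak a$ is a multiple of $y^2$, and $\mathfrak a$ needs at most $\dim H^2(M_G;V)=1$ anti-invariant generator. Thus $\mathfrak a=(x_1y,y^2)$. This proves the statements for $n=2$.

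For $n\geq3$, put $\rho_1=w\oplus\C^{n-3}$. Then $\rho_0\oplus\rho_1$ takes values in $SL_n$. By (3) and Shapiro's lemma, there are no nontrivial extensions between $\rho_0$ and $\rho_1$ in either direction. So the miniversal $GL_n$-deformation ring of the sum is the completed tensor product of those of $\rho_0$ and $\rho_1$. The first factor is a power series ring over $\mathcal R$, and $\operatorname{Aut}(\rho_0\oplus\rho_1)$ acts trivially on it. By Luna's slice theorem \cite{Lu}, the completed local ring of the $GL_n$-character scheme is the ring of invariants. It contains $\mathcal R$, so it is non-reduced.

Finally, the product of the $SL_n$-character scheme with $\operatorname{Hom}(\pi_1M_G,\C^*)$ is \'etale over the $GL_n$-character scheme. Indeed, it is the pullback of the $n$-th power map along the determinant. Hence the $SL_n$-character scheme is non-reduced, and Subsection \ref{s21} applies.
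\end{proof}

\section{Anti-invariant fibrations}\label{s4}

The goal of this section is the following statement.

\begin{proposition}\label{fib}
There is a finite index subgroup $G<\Gamma$ with a sign, and an anti-invariant fibered class $\varphi\in H^1(N;\Z)$ which is nonzero on every component of $L_N$.
\end{proposition}

\subsection{A tower of covers}
Let $\widetilde X$ be the universal cover of $X$.

\begin{lemma}\label{perfect}
There are a finite index subgroup $\Gamma_0<\pi_1X$ and a surjection $q:\Gamma_0\to SL_2(\mathbb F_5)$ which is trivial on the stabilizer in $\Gamma_0$ of every hyperplane of $\widetilde X$.
\end{lemma}

\begin{proof}
Conjugate the finitely many hyperplane groups of $X$ so that their limit sets lie in disjoint round disks. By Klein's combination theorem, suitable finite index subgroups of them generate a quasiconvex subgroup $B$ of infinite index.

The geodesics with both ends in the limit set of $B$ project to a closed nowhere dense subset of the unit tangent bundle of $Y$. Choose two closed geodesics outside this set, represented by $\gamma_1,\gamma_2\in\Gamma$. The translates of their axes have uniformly bounded overlap with any fixed neighborhood of the convex hull of $B$. Therefore, for large $k$, the quasiconvex free group $A=\langle\gamma_1^k,\gamma_2^k\rangle$ meets all conjugates of $B$ trivially.

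Apply Proposition \ref{shep}, and intersect $\Gamma_0$ with $\pi_1X$. The image of $\Gamma_0$ in $A$ is a nonabelian free group, so it maps onto $SL_2(\mathbb F_5)$. Each hyperplane stabilizer has finite, hence trivial, image in $A$.
\end{proof}

Inductively, put $X_i=\widetilde X/\Gamma_i$, and let $\Gamma_{i+1}<\Gamma_i$ consist of the loops which cross every hyperplane of $X_i$ an even number of times. Each $\Gamma_i$ is normal in $\Gamma_0$. Since $SL_2(\mathbb F_5)$ is perfect and $\Gamma_i/\Gamma_{i+1}$ is abelian, $q$ is surjective on every $\Gamma_i$. Fix a subgroup $\Z/4<SL_2(\mathbb F_5)$ and put $G_i=\Gamma_i\cap q^{-1}(\Z/4)$. A faithful character of $\Z/4$ gives compatible signs on all the $G_i$. Let $N_i$ be their kernels.

Call a loop or a connected submanifold of $Y_{N_i}$ {\bf visible} if some anti-invariant class is nonzero on it, and {\bf invisible} otherwise.

\begin{lemma}\label{tower}
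We have $\bigcap_i\Gamma_i=\{1\}$. Every invisible element of $N_i$ lies in $N_{i+1}$.
\end{lemma}

\begin{proof}
Represent $x\neq1$ by a combinatorial geodesic in $\widetilde X$, and suppose $x\in\Gamma_{i+1}$. Then some hyperplane of $X_i$ is crossed twice. Choose two edges $e,e'$ of the path which are dual to the same hyperplane $J$ and are as close as possible. The edges between them are dual to distinct hyperplanes. One of these, say $J'$, is disjoint from $J$. Otherwise, as there is no inter-osculation, we could slide $e$ across squares until it is adjacent to $e'$. The path would then backtrack, since $J$ does not self-intersect or self-osculate.

The edges $e,e'$ are dual to distinct hyperplanes of $X_{i+1}$. If they were not, we could close up the subpath along the carrier of that hyperplane, and get a loop in $X_{i+1}$ whose projection crosses $J'$ exactly once. So the path meets more hyperplanes of $X_{i+1}$ than of $X_i$. This number is bounded by the length of the path, which proves the first claim.

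By Lemma \ref{perfect}, each cooriented hyperplane of $\widetilde X/G_i$ has two distinct lifts $J^+,J^-$ to $\widetilde X/N_i$. The dual class $[J^+]-[J^-]$ is anti-invariant, and is congruent to $[J^+]+[J^-]$ modulo $2$. So an invisible loop crosses each hyperplane of $\widetilde X/G_i$, and hence each hyperplane of $X_i$, an even number of times.
\end{proof}

\subsection{Proof for Proposition \ref{fib}}
Anti-invariant classes pull back to anti-invariant classes in the tower. Thus all lifts of a visible closed curve are visible. By Lemma \ref{tower} and the normality of the $\Gamma_i$, all lifts of a given essential closed curve are visible for large $i$. So we may start at a level at which all components of $L_{N_i}$ are visible and there is a taut surface $R\subset Y_{N_i}$ with $[R]$ anti-invariant.

Suppose $R$ has guts. Let $c$ be their largest complexity. Let $\delta\geq0$ be the largest integer such that $\pi_1Z\subset\Gamma_{i+\delta}$ for some gut $Z$ of complexity $c$. It exists by Proposition \ref{fk}(a) and Lemma \ref{tower}.

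Choose an integral anti-invariant class $\psi$ which is nonzero on all visible guts, and apply Proposition \ref{fk}(c). The new class is anti-invariant, and the pair $(c,\delta)$ does not increase lexicographically. A visible new gut lies in a visible old gut, and so has smaller complexity. After finitely many such steps, either there are no guts or all guts are invisible. In the second case they all lift homeomorphically to $Y_{N_{i+1}}$. Passing to this cover preserves $c$ and lowers $\delta$ by one.

The pair $(c,\delta)$ cannot decrease forever. So we reach a surface without guts, and its class is fibered. Being fibered is an open condition. A multiple of a small generic rational anti-invariant perturbation is therefore fibered and nonzero on every component of the link. \qed

\section{An extremal horseshoe}\label{s5}

Fix $G$, $w$, $N$ and a primitive class $\varphi$ as in Proposition \ref{fib}. Replace $\Lambda$ by a finite index subgroup which lies in $N$ and preserves the sides of $\Pi$. In this section we construct a finite index subgroup $G'<G$ to which Proposition \ref{crit} applies.

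\subsection{The flow}
Let $\Sigma$ be the fiber of $\varphi$ and let $f$ be the pseudo-Anosov monodromy. The group $\pi_1\Sigma$ is normal in $G$, and odd elements conjugate the mapping class of $f$ to its inverse. By the uniqueness of pseudo-Anosov representatives \cite{FLP}, $G$ acts on the universal cover $\wS$ by maps which are affine for the singular flat structure of $f$. Let $\lambda>1$ be the stretch factor. In suitably normalized flat coordinates, the linear part of $g\in G$ is
$$(u,v)\mapsto(\pm\lambda^{-\theta(g)}u,\pm\lambda^{\theta(g)}v)\quad\text{or}\quad(u,v)\mapsto(\pm\lambda^{-\theta(g)}v,\pm\lambda^{\theta(g)}u),$$
according as $g$ is even or odd. Here $\theta:G\to\Z$ satisfies $\theta(gh)=\theta(g)+w(g)\theta(h)$ and $\theta|_N=\varphi$.

The formula $g(p,\tau)=(gp,\theta(g)+w(g)\tau)$ defines a free cocompact action on $\wS\times\R$, isometric for $\lambda^{2\tau}du^2+\lambda^{-2\tau}dv^2+d\tau^2$. By Waldhausen's theorem we may identify $\wS\times\R$ with $\HH$ by an equivariant homeomorphism, which is a quasi-isometry. We call $\tau$ the {\bf time}. The {\bf flow lines} $\{p\}\times\R$ are uniform quasigeodesics in $\HH$, and the time function is coarsely Lipschitz. Since $G$ preserves the orientation of $\HH$, odd elements reverse the orientation of $\wS$. So the two signs in each linear part above are equal.

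The endpoints $e^\pm(p)\in\partial\HH$ of a flow line depend continuously on $p$. In a flat square, $e^+(p)=e^+(p')$ exactly when $p,p'$ have the same coordinate $u$. Likewise $e^-(p)=e^-(p')$ exactly when they have the same coordinate $v$.

\begin{lemma}
There is a regular point $p_0\in\wS$ such that $e^+(p_0)$ and $e^-(p_0)$ lie in different components of the complement of the limit circle of $\Lambda$.
\end{lemma}

\begin{proof}
By subgroup separability, $\Pi$ covers an embedded nonseparating surface in some finite cover of $Y_N$. The closed orbits span the rational first homology of that cover \cite{Fr}. So one of them has nonzero intersection number with the surface. An element $y$ representing it acts hyperbolically on the dual tree, and its flow line passes from one side of a translate of $\Pi$ to the other. Its endpoints are not on the limit circle of this translate, since otherwise a power of $y$ would preserve the translate. Translate back, and perturb the flow line to make it regular.
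\end{proof}

Denote these components by $\Omega^\pm\ni e^\pm(p_0)$, and the corresponding sides of $\Pi$ by $\Pi^\pm$. Put $o=(p_0,0)$. Choose a small flat square $Q$ centered at $p_0$ with $e^\pm(Q)\subset\Omega^\pm$. Choose two small closed disks $U_1,U_2$ in its interior whose projections to each coordinate axis are disjoint. Then the four compact sets $e^\pm(U_1),e^\pm(U_2)$ are pairwise disjoint.

From now on $T$ is a large integer, and $C$ denotes positive constants independent of $T$.

\subsection{The horseshoe}
Since $f$ is topologically mixing, for all large $T$ there are odd elements $a,b\in G$ with
$$\theta(a)=T,\qquad\theta(b)=-T,\qquad aU_2\cap U_1\neq\emptyset,\qquad bU_2\cap U_1\neq\emptyset.$$
Note that $\theta(a^{-1})=T$ and $\theta(b^{-1})=-T$. A {\bf horseshoe word} of length $m\geq1$ is a product of $m$ factors, each of which is one of the four elements $a^{\pm1}b^{\pm1}$.

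\begin{lemma}\label{fix}
There is $\epsilon=\pm1$ such that every horseshoe word $y$ of length $m$ has a fixed point in $Q$, of index $-\epsilon^m$. Moreover $\varphi(y)=2mT$.
\end{lemma}

\begin{proof}
Take $u$ horizontal. For large $T$ the thin rectangle $aQ$ crosses $Q$ from bottom to top. Hence $a$ maps a full vertical strip of $Q$ onto a full vertical strip of $Q$, with linear part $\epsilon_a(\lambda^{-T}v,\lambda^Tu)$. This linear map is an involution, so $a^{-1}$ has the same description with the same sign $\epsilon_a$. Similarly, each of $b^{\pm1}$ maps a full horizontal strip onto a full horizontal strip, with linear part $\epsilon_b(\lambda^Tv,\lambda^{-T}u)$.

Thus each $a^{\pm1}b^{\pm1}$ maps a full horizontal strip onto a full vertical strip, with linear part $\epsilon(\lambda^{-2T}u,\lambda^{2T}v)$, where $\epsilon=\epsilon_a\epsilon_b$. A product of $m$ such maps does the same, with linear part $\epsilon^m(\lambda^{-2mT}u,\lambda^{2mT}v)$. It contracts the $u$-interval into itself, and its inverse contracts the $v$-interval into itself. So it has a fixed point. The index is the sign of $(1-\epsilon^m\lambda^{-2mT})(1-\epsilon^m\lambda^{2mT})$, which is $-\epsilon^m$.
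\end{proof}

\subsection{The cover}
Choose a finite index subgroup $\Lambda_0<\Lambda$ whose nontrivial elements all move $o$ by at least $T$. Put $H=\langle a,b,\Lambda_0\rangle$. A word in the letters $a^{\pm1},b^{\pm1}$ and $\Lambda_0\setminus\{1\}$ is {\bf reduced} if no letter is followed by its inverse and no two consecutive letters are from $\Lambda_0$. It is a {\bf bridge} if it is reduced, nonempty, and neither begins nor ends with a letter from $\Lambda_0$. Its {\bf vertices} are the images of $o$ under its prefixes, including the empty one.

\begin{lemma}\label{bridge}
Let $T$ be large and let $h$ be a bridge. Then $h\Pi$ lies in $\Pi^+$ if $h$ begins with $a^{\pm1}$, and in $\Pi^-$ if $h$ begins with $b^{\pm1}$. Every segment of a flow line from $\Pi$ to $h\Pi$, traversed in either time direction, passes within distance $C$ of the vertices of $h$, in order.
\end{lemma}

\begin{proof}
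The points $ao$, $a^{-1}o$, $bo$, $b^{-1}o$ lie within bounded distance of $U_1\times\{T\}$, $U_2\times\{T\}$, $U_1\times\{-T\}$, $U_2\times\{-T\}$. As $T\to\infty$, they approach the four disjoint compact sets $e^+(U_1)$, $e^+(U_2)$, $e^-(U_1)$, $e^-(U_2)$, which miss the limit circle. So the Gromov product at $o$ of two of these points, or of one of them and a point of $\Pi\cup\Lambda o$, is at most $C$.

Take $z\in\Pi$ and $z'\in h\Pi$. Consider the broken geodesic from $z$ through the vertices of $h$ to $z'$. Its Gromov product at each vertex is at most $C$, and its segments between vertices have length at least $T/C-C$. By the local-to-global principle, for large $T$ the geodesic $[z,z']$ passes within distance $C$ of all vertices, in order. By the Morse lemma the same holds for flow segments. Also $[o,z']$ passes within distance $C$ of $go$, where $g$ is the first letter. So for large $T$, the point $z'$ lies in a small neighborhood of the corresponding compact set in $\HH\cup\partial\HH$. This gives the first claim.
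\end{proof}

Choose $D$ so that a flow segment whose ends are at distance more than $D$ takes time at least $2T$. The elements $x\in G$ with $d(\Pi,x\Pi)\leq D$ form finitely many double cosets of $\Lambda_0$. Since $H$ is separable, there is a finite index subgroup $G'<G$ containing $H$ such that
\begin{equation}\label{sep}
x\in G',\quad d(\Pi,x\Pi)\leq D\quad\Longrightarrow\quad x\in H.
\end{equation}
As $a\in G'$, the restriction of $w$ is a sign on $G'$. Put $N'=N\cap G'$.

By \eqref{sep} and Lemma \ref{bridge}, the planes $x\Pi$ for $x\in G'/\Lambda_0$ are pairwise disjoint. Let $\mathcal T$ be their dual tree. Coorient $x\Pi$ towards $x\Pi^+$ if $x$ is even, and towards $x\Pi^-$ if $x$ is odd. Even elements preserve these coorientations and odd elements reverse them. So the intersection number with the planes is an anti-invariant class
$$\psi\in H^1(N';\Z).$$
It vanishes on the components of $L_{N'}$, because $\Pi$ misses the preimage of $L$.

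\subsection{The extremal orbits}
Let $\mathcal P$ be the set of $y\in N'$ which have a fixed point in $\wS$ and satisfy $\varphi(y)>0$. The fixed point of such an element is unique. The $N'$-conjugacy classes in $\mathcal P$ correspond to the closed orbits in $Y_{N'}$, possibly multiply covered.

\begin{proposition}\label{ext}
Let $T$ be large. Every $y\in\mathcal P$ satisfies
$$\varphi(y)\geq T\psi(y).$$
Equality holds if and only if $y$ is conjugate in $N'$ to a horseshoe word. Two horseshoe words are conjugate in $N'$ only if they differ by a cyclic permutation of their factors.
\end{proposition}

\begin{proof}
Let $k$ be the translation length of $y$ on $\mathcal T$, so that $\psi(y)\leq k$. We will prove
\begin{equation}\label{len}
\varphi(y)\geq kT.
\end{equation}
We may assume $k>0$. Let $(P_j)_{j\in\Z}$ be the consecutive planes along the axis, with $yP_j=P_{j+k}$. The flow line $\ell$ invariant under $y$ meets each of them. Let $\tau_j$ be the first time at which it meets $P_j$. Then $\tau_j<\tau_{j+1}$ and $\tau_{j+k}=\tau_j+\varphi(y)$.

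Call $j$ {\bf short} if $P_j=x_j\Pi$ and $P_{j+1}=x_jg_j\Pi$ for some $x_j\in G'$ and $g_j\in\{a^{\pm1},b^{\pm1}\}$. The pair $(x_j,g_j)$ is then unique, since no bridge preserves $\Pi$. For short $j$, put
$$A_j=\theta(x_j),\qquad B_j=\theta(x_jg_j).$$
These are the times of the points $x_jo$ and $x_jg_jo$, and they differ by $\pm T$. By Lemma \ref{bridge}, the line $\ell$ passes near these two points, in this order, between the times $\tau_j$ and $\tau_{j+1}$. Hence
\begin{equation}\label{short}
B_j-A_j=T,\qquad A_j\geq\tau_j-C,\qquad B_j\leq\tau_{j+1}+C.
\end{equation}

If $j$ is not short, put $A_j=\tau_j$ and $B_j=\tau_{j+1}$. By \eqref{sep}, either the two planes are more than $D$ apart, or they are a translate of $(\Pi,h\Pi)$ for a bridge $h$ with at least two letters. In the second case, the first and last letters of $h$ each change the time by $T$, and Lemma \ref{bridge} applies. In both cases
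\begin{equation}\label{long}
B_j-A_j\geq2T-C.
\end{equation}

For every $j$ we have $A_{j+1}-B_j\geq-C$. Suppose $j$ and $j+1$ are both short. Then $x_{j+1}=x_jg_j\mu_j$ with $\mu_j\in\Lambda_0$. If $\mu_j=1$, then $A_{j+1}=B_j$. If $\mu_j\neq1$, then $g_j\mu_jg_{j+1}$ is a bridge. So $\ell$ passes near $x_jg_jo$ and then near $x_{j+1}o$, and these points are at least $T$ apart. Hence $A_{j+1}-B_j\geq T/C-C>0$.

Let $\nu$ be the number of indices modulo $k$ which are not short. By \eqref{short} and \eqref{long},
$$\varphi(y)=\sum_{j=0}^{k-1}\big((B_j-A_j)+(A_{j+1}-B_j)\big)\geq kT+\nu(T-C).$$
This proves \eqref{len}. Equality forces all $j$ to be short and all $\mu_j$ to be trivial. In that case $x_{j+1}=x_jg_j$, and uniqueness gives $x_k=yx_0$. Therefore $y=x_0g_0\cdots g_{k-1}x_0^{-1}$. Since $T=B_j-A_j=w(x_j)\theta(g_j)$, we have $g_j=a^{\pm1}$ when $x_j$ is even and $g_j=b^{\pm1}$ when $x_j$ is odd. Shifting the indices so that $x_0$ is even, we see that $y$ is conjugate in $N'$ to a horseshoe word.

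Conversely, let $y=g_0\cdots g_{2m-1}$ be a horseshoe word. It lies in $\mathcal P$ by Lemma \ref{fix}. Extend the sequence $g_j$ periodically, and put $x_0=1$ and $x_{j+1}=x_jg_j$. By Lemma \ref{bridge}, the plane $x_{j+1}\Pi$ is on the positive side of $x_j\Pi$, and $x_{j-1}\Pi$ is on the negative side. So these planes lie on the axis of $y$, and are crossed positively. By \eqref{len} we have $k\leq2m$, so the axis contains no other planes. Hence $\psi(y)=2m=\varphi(y)/T$. Finally, the axis determines the pairs $(x_j,g_j)$ up to a shift of indices. This proves the last claim.
\end{proof}

\subsection{The polynomial}
Let $\Sigma'$ be the connected fiber of $Y_{N'}$, and write $\varphi(N')=l\Z$. The class $\psi$ is nonzero on $\pi_1\Sigma'$. Otherwise $\psi=\varphi/T$, and every element of $\mathcal P$ would be conjugate to a horseshoe word. This is false for an element that fixes a singular point.

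So for $s\in\C^*$ with $|s|\neq1$, the local system $s^\psi$ on $\Sigma'$ has homology only in degree one. Let $F(s)$ be the action of the monodromy on this space. It depends holomorphically on $s$. The twisted Lefschetz formula (see \cite{Ji} and \cite[Section 2]{Li}) gives
\begin{equation}\label{zeta}
\det\big(1-t^lF(s)\big)=\exp\sum_{[y]}\frac{\operatorname{ind}(y)}{r(y)}\,t^{\varphi(y)}s^{\psi(y)}
\end{equation}
as power series in $t$. The sum runs over the $N'$-conjugacy classes in $\mathcal P$. Here $\operatorname{ind}(y)$ is the fixed point index, and $r(y)$ is the number of times the orbit covers a primitive one. The left side has bounded degree in $t$, and each coefficient on the right is a Laurent polynomial in $s$. So \eqref{zeta} lies in $\C[t,s^{\pm1}]$. Let $\Delta(t,\sigma)$ be the result of substituting $s=\sigma t^{-T}$.

\begin{proposition}\label{edge}
We have $\Delta\in\C[t,\sigma^{\pm1}]$ and $\Delta(0,\sigma)=1-4\epsilon\sigma^2$.
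\end{proposition}

\begin{proof}
The monomial of $y$ becomes $t^{\varphi(y)-T\psi(y)}\sigma^{\psi(y)}$. By Proposition \ref{ext}, the exponent of $t$ is nonnegative, and the classes for which it vanishes are in bijection with the cyclic words in four symbols. For such a class, $r(y)$ is the order of the rotational symmetry group of the cyclic word. So the sum of $1/r(y)$ over the cyclic words of length $m$ is $4^m/m$. By Lemma \ref{fix},
$$\Delta(0,\sigma)=\exp\Big(-\sum_{m\geq1}\frac{(4\epsilon\sigma^2)^m}{m}\Big)=1-4\epsilon\sigma^2.\qedhere$$
\end{proof}

\section{Proof for Theorems \ref{main} and \ref{local}}

Let $\sigma_0$ be a zero of $1-4\epsilon\sigma^2$, so that $|\sigma_0|=1/2$. By Proposition \ref{edge} and the implicit function theorem, for small $t>0$ the function $\Delta(t,\cdot)$ has a simple zero $\sigma(t)$, and $\sigma(t)\to\sigma_0$ as $t\to0$. Define anti-invariant classes on $N'$ by
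$$\alpha=(\log t)(\varphi-T\psi)+(\log\sigma(t))\,\psi,\qquad\beta=\psi.$$
Then $e^\alpha=t^\varphi s^\psi$, where $s=\sigma(t)t^{-T}$ has modulus greater than one for small $t$. We check the hypotheses of Proposition \ref{crit} for $G'$.

(1) The character $e^\alpha$ is nontrivial on $\pi_1\Sigma'$. On each component of $L_{N'}$ we have $\psi=0$ and $\varphi\neq0$, so $e^\alpha$ is nontrivial there too.

(2) By the Wang sequence, $H^1(N';\C_\alpha)$ has the dimension of the kernel of $1-t^lF(s)$. The determinant of this matrix has a simple zero in $s$, so its local Smith form has one simple factor and is otherwise invertible. Thus $\dim H^1(N';\C_\alpha)=1$.

Let $E$ be the local system $\C[z]/(z^2)$ with holonomy $e^{\alpha+z\psi}$. The same Smith form gives $\dim_\C H^1(N';E)=1$. The extension $0\to\C_\alpha\to E\to\C_\alpha\to0$ gives an exact sequence
$$0\to H^1(N';\C_\alpha)\to H^1(N';E)\to H^1(N';\C_\alpha)\xrightarrow{\ \psi\cup\cdot\ }H^2(N';\C_\alpha).$$
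Comparing dimensions shows that the cup product with $\psi$ is injective.

(3) The character $e^{\alpha/2}$ corresponds to the point $(t^{1/2},\sigma(t)^{1/2})$. As $t\to0$, the value of $\Delta$ at this point tends to $1-4\epsilon\sigma_0\neq0$. Hence $H^1(N';\C_{\alpha/2})=0$ for small $t$.

By Proposition \ref{crit}, both theorems hold for the finite cover $M'=M_{G'}$. \qed

\begin{thebibliography}{99}

\bibitem{Ag1} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008), 269--284.

\bibitem{Ag2} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{BC} M. Baker and D. Cooper, \emph{Finite-volume hyperbolic 3-manifolds contain immersed quasi-Fuchsian surfaces}, Algebr. Geom. Topol. 15 (2015), 1199--1228.

\bibitem{BW} N. Bergeron and D. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. 134 (2012), 843--859.

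\bibitem{Bu} D. Bullock, \emph{Rings of $SL_2(\C)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. 72 (1997), 521--542.

\bibitem{CW} D. Cooper and G. Walsh, \emph{Virtually Haken fillings and semi-bundles}, arXiv:math/0407328.

\bibitem{De} R. Detcherry, \emph{Small Seifert 3-manifolds with non-reduced $SL_2(\C)$-character scheme}, arXiv:2602.08760.

\bibitem{DKS} R. Detcherry, E. Kalfagianni and A. Sikora, \emph{Kauffman bracket skein modules of small 3-manifolds}, arXiv:2305.16188.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{Fr} D. Fried, \emph{The geometry of cross sections to flows}, Topology 21 (1982), 353--371.

\bibitem{FK} S. Friedl and T. Kitayama, \emph{The virtual fibering theorem for 3-manifolds}, Enseign. Math. 60 (2014), 79--107.

\bibitem{Ha} A. Hadari, \emph{Homological eigenvalues of lifts of pseudo-Anosov mapping classes to finite covers}, arXiv:1712.01416.

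\bibitem{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{HK} M. Heusener and E. Klassen, \emph{Deformations of dihedral representations}, Proc. Amer. Math. Soc. 125 (1997), 3039--3047.

\bibitem{HP} M. Heusener and J. Porti, \emph{The scheme of characters in $SL_2$}, arXiv:2210.13888.

\bibitem{Ji} B. Jiang, \emph{Estimation of the number of periodic orbits}, Pacific J. Math. 172 (1996), 151--185.

\bibitem{KaM} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012), 1127--1190.

\bibitem{KM} M. Kapovich and J. Millson, \emph{On representation varieties of 3-manifold groups}, Geom. Topol. 21 (2017), 1931--1968.

\bibitem{LS} T. L\^e and A. Sikora, \emph{Stated $SL(n)$-skein modules and algebras}, arXiv:2201.00045.

\bibitem{Li} Y. Liu, \emph{Virtual homological spectral radii for automorphisms of surfaces}, J. Amer. Math. Soc. 33 (2020), 1167--1227.

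\bibitem{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem{PS} J. Przytycki and A. Sikora, \emph{On skein algebras and $Sl_2(\C)$-character varieties}, Topology 39 (2000), 115--148.

\bibitem{Sh} S. Shepherd, \emph{Imitator homomorphisms for special cube complexes}, arXiv:2107.10925.

\bibitem{Si} A. Sikora, \emph{Skein theory for $SU(n)$-quantum invariants}, Algebr. Geom. Topol. 5 (2005), 865--897.

\bibitem{Wa} Z. Wang, \emph{The classical limit for stated $SL_n$-skein modules}, arXiv:2401.14753.

\end{thebibliography}

\end{document}
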